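\documentclass[11pt]{article}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\M}[1]{\textup{(}$\mathrm M_{#1}$\textup{)}}
\newcommand{\avg}{\mathop{\rlap{\raisebox{0.13ex}{--}}\!\int}\nolimits}

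\title{\textbf{The Optimal Target Condition for $C^{1,\alpha}$ Estimates of Minimizing Constraint Maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S\subset\R^m$ be a closed set and let $0<\alpha<1$. We prove that if the midpoint of any $p,q\in S$ lies within $L|p-q|^{1+\alpha}$ of $S$, then $S$-valued local minimizers of the Dirichlet energy are locally $C^{1,\alpha}$ on their continuity sets. Among sets whose nearby points are joined by short paths, this condition is also necessary for the accompanying estimate. For $\alpha=1$ the condition is positive reach. The characterization then remains true for $m=2$ and fails for every $m\ge3$, where we construct a $C^1$ target of positive reach with a continuous minimizer that is not $C^{1,1}$. We also give a criterion for $C^{1,1}$ regularity in all dimensions, which covers $C^{1,1}$ targets with corners and of arbitrary codimension.
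\end{abstract}

\section{Introduction and main results}

Fix integers $n\ge1$ and $m\ge2$, an open set $\Omega\subset\R^n$, and a nonempty closed set $S\subset\R^m$, called the target. The basic example is $S=\R^m\setminus\operatorname{int}K$ for an obstacle $K$, but $S$ may have corners, cusps, or empty interior.

\begin{definition}
We call $u\in W^{1,2}_{\rm loc}(\Omega;S)$ a \emph{local minimizing constraint map}, or simply a \emph{minimizer}, if on each ball $B\Subset\Omega$ it has the least Dirichlet energy $\int_B|Du|^2$ among the $S$-valued maps in $u+W^{1,2}_0(B;\R^m)$.
\end{definition}

Write $\osc_Bu$ for the diameter of the essential range of $u$ on $B$. The continuity set and the singular set are
\[
 \Reg_0(u):=\Bigl\{x\in\Omega:\lim_{r\downarrow0}\osc_{B_r(x)}u=0\Bigr\},
 \qquad \Sigma(u):=\Omega\setminus\Reg_0(u).
\]

When $S$ is a smooth closed manifold, minimizers are energy-minimizing harmonic maps. Their partial regularity is due to Schoen--Uhlenbeck \cite{SU}, and Luckhaus \cite{Luckhaus} extended it by comparison arguments that use a retraction onto the target. For smooth obstacles, Duzaar \cite{Duzaar} proved $W^{2,p}$ regularity on the continuity set, and Figalli--Kim--Shahgholian \cite{FKS} proved $C^{1,1}$ regularity there.

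Figalli, Guerra, Kim, and Shahgholian asked how much regularity of the target this last conclusion requires \cite[Problem~7.1]{FGKS}. Liu \cite{Liu} proved that it holds when $\partial K$ is a compact $C^{1,1}$ hypersurface, and that it can fail when $\partial K$ is only $C^{1,\alpha}$ with $\alpha<1$.

Liu's theorem gives no regularity for targets below $C^{1,1}$. Its hypothesis is also far from necessary, since minimizers into any convex set are harmonic. This suggests that only the failure of convexity should matter. For curves this is known: Lytchak \cite{Lytchak} related quantitative almost convexity to $C^{1,\alpha}$ bounds on shortest paths and, at the endpoint, to positive reach in the sense of Federer \cite{Federer}. We determine exactly for which $m$ and $\alpha$ the same principle holds for maps.

For $0<\alpha\le1$, consider the \emph{midpoint condition}: there is $L<\infty$ such that
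\begin{equation}\tag{$\mathrm M_\alpha$}
 \dist\Bigl(\frac{p+q}2,S\Bigr)\le L|p-q|^{1+\alpha}\qquad(p,q\in S).
\end{equation}
It holds on either side of a compact $C^{1,\alpha}$ hypersurface, and \M{1} is a well-known form of positive reach.

\begin{definition}\label{def:estimate}
The target $S$ \emph{admits $C^{1,\alpha}$ estimates in dimension $n$} if there are $\varepsilon_0>0$ and $C<\infty$ with the following property. For every minimizer $u:B_8\subset\R^n\to S$ with $\omega:=\|Du\|_{L^2(B_8)}\le\varepsilon_0$, there is a harmonic function $h:B_1\to\R^m$ such that
\begin{equation}\label{eq:estimate}
 \|u-h\|_{C^{1,\alpha}(B_1)}\le C\omega^{1+\alpha}.
\end{equation}
The target \emph{has short paths} if for each $\ell>0$ there is $\delta>0$ such that any $p,q\in S$ with $|p-q|<\delta$ are joined in $S$ by a path of length less than $\ell$.
\end{definition}

The closure of a Lipschitz domain with compact boundary has short paths. The purpose of this requirement is to exclude targets, such as Cantor sets, for which \eqref{eq:estimate} holds for lack of nonconstant Sobolev maps.

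\begin{theorem}\label{thm:main}
Let $0<\alpha<1$ and $m\ge2$, or let $\alpha=1$ and $m=2$. For a nonempty closed set $S\subset\R^m$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $S$ satisfies \M{\alpha}.
\item $S$ has short paths and admits $C^{1,\alpha}$ estimates in every dimension $n$.
\item $S$ has short paths and admits $C^{1,\alpha}$ estimates in some dimension $n$.
\end{enumerate}
In this case every minimizer satisfies
\[
 u\in C^{1,\alpha}_{\rm loc}(\Reg_0(u);\R^m),
\]
and $\Sigma(u)$ is relatively closed, empty if $n\le2$, and $\mathcal H^{n-2}$-null if $n\ge3$.
\end{theorem}

To reach $\alpha=1$ in higher target dimensions, we use the compact convex sets of approximate normals
\[
 \cN(p,t):=\bigl\{\nu\in\R^m:|\nu|\le1,\ \ \nu\cdot(q-p)\le t^2+|q-p|^2\text{ for all }q\in S\bigr\},
\]
where $p\in S$ and $t>0$. They contain the origin and increase with $t$. Let $\sigma_j(p,t)$ be the largest radius of a $j$-dimensional disc, with any center, contained in $\cN(p,t)$. We require these radii to decay summably once they are small: for some $c>0$,
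\begin{equation}\tag{D}\label{eq:D}
 \sup_{p\in S}\ \sum_{j=1}^m\int_0^1\sigma_j(p,t)\,\mathbf 1_{\{\sigma_j(p,t)<c\}}\frac{\dd t}{t}<\infty.
\end{equation}
We say that $S$ is \emph{$C^{1,\alpha}$-modeled} on a set $P$ at a point if there is a $C^{1,\alpha}$ diffeomorphism $\Psi$, defined on a neighborhood $O$ of that point, with $\Psi(S\cap O)=P\cap\Psi(O)$.

\begin{theorem}\label{thm:endpoint}
Let $m\ge2$ and let $S$ satisfy \M{1} and \eqref{eq:D}. Then $S$ admits $C^{1,1}$ estimates in every dimension, and every minimizer satisfies
\[
 u\in W^{2,\infty}_{\rm loc}(\Reg_0(u);\R^m).
\]
Both hypotheses hold if $\partial S$ is compact and, at each point of $\partial S$, the set $S$ is $C^{1,1}$-modeled on a convex polyhedron of any dimension or on the cone of positive semidefinite symmetric matrices.
\end{theorem}

The model of a half-space gives \cite[Theorem~1.1]{Liu}. Other polyhedra give the exterior of finitely many transversally intersecting $C^{1,1}$ obstacles, and compact $C^{1,1}$ submanifolds of any codimension, with or without boundary and corners.

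Our last result shows that Theorem~\ref{thm:main} is false in all the cases it omits.

\begin{theorem}\label{thm:counter}
Let $n\ge2$ and $m\ge3$. There is a set $K\subset\R^m$, the closure of a bounded domain whose boundary is $C^1$ and is $C^\infty$ except at one point, such that $S=\R^m\setminus\operatorname{int}K$ satisfies \M{1} and the following holds. On some ball $B\subset\R^n$ there is a map
\[
 u\in C(\overline B;S)\cap W^{1,2}(B;S)
\]
which is the unique energy minimizer with its boundary values and is not $C^{1,1}$ in any neighborhood of the center of $B$.
\end{theorem}

The image of this map lies in a compact subset of $S$ which a quadratic diffeomorphism of $\R^m$ makes convex. Hence, for $m\ge3$, no condition invariant under smooth changes of target coordinates can characterize the targets whose continuous minimizers are all $C^{1,1}$. We claim only sufficiency for \eqref{eq:D}. Likewise, necessity in Theorem~\ref{thm:main} refers to the estimate \eqref{eq:estimate}, and not to the qualitative regularity statement alone.

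Section~\ref{sec:geometry} constructs retractions onto $S$ with Lipschitz constant close to one. For $\alpha<1$ nearest points need not be unique in any neighborhood of $S$, and we replace them by barycenters of measures that minimize a penalized variance. This construction is related to Lasry--Lions regularization \cite{LL} and to Michael's iteration for paraconvex sets \cite{Michael}. Section~\ref{sec:holder} combines the retractions with the harmonic replacement scheme of \cite{Liu} and the classical iteration for almost minimizers \cite{Anzellotti}. Sections~\ref{sec:reaction} and~\ref{sec:hessian} treat $\alpha=1$. As in \cite{Liu}, normal components are controlled by a one-sided quadratic bound; the device of following an averaged Hessian through the scales is familiar from \cite{ALS}. Section~\ref{sec:necessity} proves necessity. Section~\ref{sec:counter} gives the counterexample, which rests on a resonance with the harmonic polynomial $x_1x_2$, as do the singularities of the unstable obstacle problem \cite{AW}.

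\section{Target geometry under the midpoint condition}\label{sec:geometry}

Put $d:=\dist(\cdot,S)$. A vector $\nu$ is a \emph{normal} at $p\in S$ if $\nu\cdot(q-p)\le o(|q-p|)$ as $q\to p$ in $S$. If $p$ is a nearest point to $y$, then $y-p$ is a normal at $p$, because $2(y-p)\cdot(q-p)\le|q-p|^2$ on $S$. For a probability measure $\lambda$ on $S$ with finite second moment, write
\[
 b_\lambda:=\int q\dd\lambda(q),\qquad V_\lambda:=\int|q-b_\lambda|^2\dd\lambda(q).
\]

\begin{proposition}\label{prop:geometry}
Let $0<\alpha\le1$ and assume \M{\alpha}. There are $\Lambda\ge1$, $\delta_0>0$, and $C<\infty$, depending only on $\alpha$ and $L$, such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\nu$ is a normal at $p$, then
\begin{equation}\label{eq:support}
 \nu\cdot(q-p)\le\Lambda|\nu||q-p|^{1+\alpha}\qquad(q\in S).
\end{equation}
\item Every $\lambda$ as above satisfies
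\begin{equation}\label{eq:barycenter}
 d(b_\lambda)\le\Lambda(2V_\lambda)^{(1+\alpha)/2}.
\end{equation}
\item For $0<\delta\le\delta_0$ there is a map $\cR_\delta:\R^m\to\R^m$ which is the identity on $S$, sends $\{d\le\delta\}$ into $S$, and satisfies
\begin{equation}\label{eq:retraction}
 \Lip\cR_\delta\le1+C\delta^{2\alpha/(1+\alpha)}.
\end{equation}
\end{enumerate}
In particular, $S$ has short paths.
\end{proposition}

\begin{proof}
\emph{Step 1: the support inequality.}
Let $|\nu|=1$. If $L|q-p|^\alpha>1/4$, then \eqref{eq:support} holds with any $\Lambda\ge4L$. Otherwise put $q_0:=q$, let $q_{k+1}\in S$ be a nearest point to $(p+q_k)/2$, and set $\ell_k:=|q_k-p|$. Then
\[
 \ell_{k+1}\le\tfrac12\ell_k(1+2L\ell_k^\alpha).
\]
This gives first $\ell_k\le(3/4)^k\ell_0$ and then $\ell_k\le C2^{-k}\ell_0$. The vectors $v_k:=2^k(q_k-p)$ satisfy
\[
 |v_{k+1}-v_k|\le2^{k+1}L\ell_k^{1+\alpha}\le C2^{-k\alpha}\ell_0^{1+\alpha},
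 \qquad \limsup_{k\to\infty}\nu\cdot v_k\le0.
\]
Since $v_0=q-p$, summation proves (i).

\medskip\noindent\emph{Step 2: barycenters.}
Let $p$ be a nearest point to $b=b_\lambda$. By (i) and Jensen's inequality,
\[
 d(b)^2=\int(b-p)\cdot(q-p)\dd\lambda(q)
 \le\Lambda d(b)\bigl(V_\lambda+d(b)^2\bigr)^{(1+\alpha)/2}.
\]
As $d(b)^2\le V_\lambda$, this proves (ii).

\medskip\noindent\emph{Step 3: a relaxed projection.}
For $0<\tau<1$ and $y\in\R^m$, minimize over $\lambda$ the quantity
\[
 J_y(\lambda):=|y-b_\lambda|^2+\tau V_\lambda
 =|y|^2-2y\cdot b_\lambda+(1-\tau)|b_\lambda|^2+\tau\int|q|^2\dd\lambda(q).
\]
A minimizing sequence has bounded second moments. A subsequence therefore converges weakly, together with its barycenters, and the limit is a minimizer by lower semicontinuity.

Let $\lambda$ minimize $J_y$ and let $\lambda'$ minimize $J_{y'}$, with barycenters $b$ and $b'$. The function $t\mapsto J_y((1-t)\lambda+t\lambda')$ is a quadratic polynomial with leading coefficient $(1-\tau)|b-b'|^2$ and nonnegative derivative at $0$. Hence
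\[
 J_y(\lambda')-J_y(\lambda)\ge(1-\tau)|b-b'|^2.
\]
Adding the symmetric inequality gives $(1-\tau)|b-b'|^2\le(y-y')\cdot(b-b')$. Thus $Q_\tau(y):=b$ is well defined, and
\begin{equation}\label{eq:Q-lip}
 \Lip Q_\tau\le(1-\tau)^{-1}.
\end{equation}

Let $p$ be a nearest point to $y$. Comparison with the Dirac mass at $p$ gives
\begin{equation}\label{eq:dirac}
 |y-b|^2+\tau V_\lambda\le|y-p|^2.
\end{equation}
In particular $|Q_\tau(y)-y|\le d(y)$. Put $W:=\int|q-p|^2\dd\lambda=V_\lambda+|b-p|^2$. Expanding \eqref{eq:dirac} and using (i), we find
\[
 \tau W\le|b-p|^2+\tau V_\lambda\le2(y-p)\cdot(b-p)\le2\Lambda d(y)W^{(1+\alpha)/2}.
\]
Suppose that $d(y)\le\delta$ and $d(b)>\delta/2$. Then $W\ge V_\lambda\ge C^{-1}\delta^{2/(1+\alpha)}$ by (ii), and so
\[
 \tau\le2\Lambda\delta\,W^{-(1-\alpha)/2}\le C_1\delta^{2\alpha/(1+\alpha)}.
\]
Set $\tau(\delta):=2C_1\delta^{2\alpha/(1+\alpha)}$ and choose $\delta_0$ with $\tau(\delta_0)\le1/2$. We have shown that $Q_{\tau(\delta)}$ maps $\{d\le\delta\}$ into $\{d\le\delta/2\}$ whenever $\delta\le\delta_0$.

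\medskip\noindent\emph{Step 4: iteration.}
For $d(y)\le\delta$, put $y_0:=y$ and $y_{k+1}:=Q_{\tau(2^{-k}\delta)}(y_k)$. Then $|y_{k+1}-y_k|\le d(y_k)\le2^{-k}\delta$. Hence $y_k$ converges to a point $\cR_\delta(y)\in S$, which equals $y$ if $y\in S$. By \eqref{eq:Q-lip},
\[
 \Lip\cR_\delta\le\prod_{k\ge0}\bigl(1-\tau(2^{-k}\delta)\bigr)^{-1}\le1+C\delta^{2\alpha/(1+\alpha)}.
\]
Kirszbraun's theorem extends $\cR_\delta$ to $\R^m$ with the same constant. Finally, if $p,q\in S$ and $|p-q|\le\delta_0$, then $\cR_{\delta_0}$ maps the segment $[p,q]$ to a path in $S$ of length at most $C|p-q|$.
\end{proof}

We shall also use the following observation. \emph{If $\partial S$ is compact and $S$ is $C^{1,\alpha}$-modeled on a convex set at each point of $\partial S$, then \M{\alpha} holds.} Indeed, only close pairs $p,q$ whose segment meets $\partial S$ need to be considered. Such a pair lies well inside one of finitely many charts. By Taylor's formula, the point $\Psi^{-1}(\frac12\Psi(p)+\frac12\Psi(q))\in S$ is within $C|p-q|^{1+\alpha}$ of $(p+q)/2$.

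\section{From small energy to H\"older continuous gradients}\label{sec:holder}

From now on constants may depend on $n$, $m$, $\alpha$, and the target. The harmonic replacement of $u$ in a ball $B$ is the harmonic function in $u+W^{1,2}_0(B;\R^m)$.

\begin{proposition}\label{prop:holder}
Let $0<\alpha\le1$ and assume \M{\alpha}. There is $\varepsilon_0\in(0,1]$ with the following property. Let $u$ be a minimizer in $B_8$ with $\omega:=\|Du\|_{L^2(B_8)}\le\varepsilon_0$, and let $h_0$ be its harmonic replacement in $B_5$. Then
\begin{equation}\label{eq:lipschitz}
 \|Du\|_{L^\infty(B_5)}\le C\omega,\qquad
 \|u-h_0\|_{W^{1,2}(B_5)}\le C\omega^{1+\alpha}.
\end{equation}
If $\alpha<1$, then \eqref{eq:estimate} holds with $h=h_0$.

Moreover, for every minimizer in $\Omega$, the set $\Reg_0(u)$ is open and
\begin{equation}\label{eq:regular-set}
 \Reg_0(u)=\Bigl\{x\in\Omega:\lim_{r\downarrow0}r^{2-n}\int_{B_r(x)}|Du|^2=0\Bigr\}.
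\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: harmonic comparison.}
Let $u$ be any minimizer and let $h$ be its harmonic replacement in a ball $B$ compactly contained in its domain. Then
\[
 \int_B|D(u-h)|^2=\int_B|Du|^2-\int_B|Dh|^2.
\]
If $d(h)\le\delta\le\delta_0$ in $B$, then $\cR_\delta\circ h$ is a competitor. By \eqref{eq:retraction},
\begin{equation}\label{eq:comparison}
 \|D(u-h)\|_{L^2(B)}\le C\Bigl(\sup_Bd(h)\Bigr)^{\alpha/(1+\alpha)}\|Du\|_{L^2(B)}.
\end{equation}
This inequality is trivial if $\sup_Bd(h)>\delta_0$. By the maximum principle, $h$ takes values in the closed convex hull of the essential range of $u|_B$. Hence \eqref{eq:barycenter} gives $d(h)\le C(\osc_Bu)^{1+\alpha}$, and
\begin{equation}\label{eq:comparison-osc}
 \|D(u-h)\|_{L^2(B)}\le C(\osc_Bu)^\alpha\|Du\|_{L^2(B)}.
\end{equation}
Put $\Phi(x,r):=(\avg_{B_r(x)}|Du|^2)^{1/2}$. If $\|D(u-h)\|_{L^2(B)}\le\kappa\|Du\|_{L^2(B)}$ for $B=B_r(x)$, then subharmonicity of $|Dh|^2$ yields
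\begin{equation}\label{eq:step}
 \Phi(x,r/2)\le(1+2^{n/2}\kappa)\Phi(x,r).
\end{equation}

\medskip\noindent\emph{Step 2: small energy keeps $h$ near the target.}
Now let $u$ be as in the first assertion. For $x\in B_7$ and $r\le1$ we have $r^{2-n}\int_{B_r(x)}|Du|^2\le\omega^2$. This is clear if $n\le2$. If $n\ge3$, comparison with the $0$-homogeneous extension of $u|_{\partial B_r(x)}$ gives
\[
 (n-2)\int_{B_r(x)}|Du|^2\le r\int_{\partial B_r(x)}|Du|^2\quad\text{for a.e. }r,
\]
so the normalized energy is nondecreasing. Consequently
\begin{equation}\label{eq:morrey}
 \int_{B_r(x)\cap B_8}|Du|\le C\omega r^{n-1}\qquad(x\in B_7,\ r>0).
\end{equation}

Let $h$ be the harmonic replacement in a ball $B\subset B_7$. Fix $x\in B$, put $t:=\frac12\dist(x,\partial B)$, and let $\phi\in W^{1,2}_0(B)$ solve $-\Delta\phi=|B_t|^{-1}\mathbf 1_{B_t(x)}$. The explicit Green function of the ball satisfies
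\[
 |D_yG_B(x',y)|\le C|x'-y|^{-n}\min\{|x'-y|,\dist(x',\partial B)\}.
\]
Averaging over $x'\in B_t(x)$ gives $|D\phi(y)|\le Ct(t+|x-y|)^{-n}$. Let $\bar u$ be the mean of $u$ on $B_t(x)$. By the mean value property and \eqref{eq:morrey},
\[
 |\bar u-h(x)|=\Bigl|\int_BD(u-h)\,D\phi\Bigr|=\Bigl|\int_BDu\,D\phi\Bigr|
 \le C\sum_{j\ge0}t(2^jt)^{-n}\omega(2^jt)^{n-1}\le C\omega.
\]
Also $d(\bar u)\le\avg_{B_t(x)}|u-\bar u|\le C\omega$ by Poincar\'e's inequality. Thus $d(h)\le C\omega$ in $B$.

\medskip\noindent\emph{Step 3: the Lipschitz bound.}
By Step~2 and \eqref{eq:comparison}, for small $\varepsilon_0$ the factor in \eqref{eq:step} is at most $\sqrt2$ on every ball in $B_7$. Hence $\Phi(x,r)\le C\omega r^{-1/2}$ for $x\in B_6$ and $r\le1$, and Morrey's lemma gives $[u]_{C^{0,1/2}(B_6)}\le C\omega$.

For $x\in B_5$ and $r\le1$, estimate \eqref{eq:comparison-osc} now allows $\kappa=Cr^{\alpha/2}$ in \eqref{eq:step}. The product of the resulting factors over dyadic radii converges, so $\Phi(x,r)\le C\omega$. This is the first bound in \eqref{eq:lipschitz}. The second follows from \eqref{eq:comparison-osc} in $B_5$ and Poincar\'e's inequality.

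\medskip\noindent\emph{Step 4: the gradient estimate.}
Let $\alpha<1$ and $w:=u-h_0$. For $x\in B_2$ and $r\le1$, put
\[
 \cE(r):=\Bigl(\avg_{B_r(x)}|Dw-(Dw)_{B_r(x)}|^2\Bigr)^{1/2}.
\]
If $h$ is the harmonic replacement of $u$ in $B_r(x)$, then $w=(h-h_0)+(u-h)$. The first term is harmonic. By \eqref{eq:comparison-osc} and \eqref{eq:lipschitz}, the second satisfies $(\avg_{B_r(x)}|D(u-h)|^2)^{1/2}\le C\omega^{1+\alpha}r^\alpha$. Interior estimates for harmonic functions give
\[
 \cE(\theta r)\le C_n\theta\,\cE(r)+C\theta^{-n/2}\omega^{1+\alpha}r^\alpha\qquad(0<\theta\le1/2).
\]
Fix $\theta$ with $C_n\theta\le\theta^\alpha/2$. Since $\cE(1)\le C\omega^{1+\alpha}$, iteration yields $\cE(r)\le C\omega^{1+\alpha}r^\alpha$. Campanato's criterion and \eqref{eq:lipschitz} prove \eqref{eq:estimate}.

\medskip\noindent\emph{Step 5: the continuity set.}
If $x\in\Reg_0(u)$, then \eqref{eq:comparison-osc} and \eqref{eq:step} give $\Phi(x,r/2)\le\sqrt2\,\Phi(x,r)$ for small $r$, so $r\Phi(x,r)\to0$. Conversely, if $r\Phi(x,r)\to0$, then \eqref{eq:lipschitz} applies to $u(x+r\,\cdot)$ for small $r$, and $u$ is Lipschitz near $x$. This proves \eqref{eq:regular-set} and openness.
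\end{proof}

\section{The bounded reaction}\label{sec:reaction}

In this section and the next, $S$ satisfies \M{1}, and $u$, $\omega$, $h_0$ are as in Proposition~\ref{prop:holder}. We may assume $\omega>0$.

\begin{proposition}\label{prop:reaction}
The distribution $f:=\Delta u$ belongs to $L^\infty(B_5;\R^m)$. For almost every $y\in B_5$,
\begin{equation}\label{eq:reaction}
 |f(y)|\le C|Du(y)|^2\quad\text{and}\quad f(y)\text{ is a normal at }u(y).
\end{equation}
If $y\in B_2$, $0<r\le1$, and $\nu$ is either an element of $\cN(u(y),\omega r)$ or a unit normal at $u(y)$, then
\begin{equation}\label{eq:growth}
 |\nu\cdot(u-u(y))|+r|\nu\cdot Du|\le C\omega^2r^2\quad\text{in }B_{2r}(y).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: retracted variations.}
Let $B\Subset B_5$ be a ball and let $\varphi$ be a Lipschitz map with compact support in $B$. Suppose that $\beta>0$ and $d(u+t\varphi)\le t\beta$ in $B$ for all small $t>0$. Comparison with $\cR_{t\beta}(u+t\varphi)$ gives
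\[
 \int_B|Du|^2\le(1+Ct\beta)\int_B|Du+tD\varphi|^2.
\]
Letting $t\downarrow0$, we obtain
\begin{equation}\label{eq:variation}
 \langle\Delta u,\varphi\rangle\le C\beta\int_B|Du|^2.
\end{equation}
The choice $\beta=\|\varphi\|_\infty$ is always allowed. Thus $\Delta u$ is a measure whose total variation on each such ball is at most $C\int_B|Du|^2$. By \eqref{eq:lipschitz} it has a bounded density $f$, and $|f|\le C|Du|^2$ almost everywhere. In particular $u\in C^1(B_5)$.

Next take $\varphi=\zeta(q-u)$, where $q\in S$, $\zeta\in C_c^\infty(B)$, and $0\le\zeta\le1$. Then $u+t\varphi$ is the barycenter of a two-point measure on $S$ with variance at most $t|q-u|^2$. By \eqref{eq:barycenter}, we may take $\beta=2\Lambda\sup_B|q-u|^2$ in \eqref{eq:variation}. Let $\zeta\uparrow1$, divide by $|B|$, and shrink $B$ to a Lebesgue point $y$ of $f$. The result is
\[
 f(y)\cdot(q-u(y))\le C\omega^2|q-u(y)|^2\qquad(q\in S),
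\]
which completes the proof of \eqref{eq:reaction}.

\medskip\noindent\emph{Step 2: quadratic growth.}
If $\nu$ is a unit normal at $u(y)$, then $\nu/\Lambda\in\cN(u(y),\omega r)$ by \eqref{eq:support}. It therefore suffices to treat $\nu\in\cN(u(y),\omega r)$. The function $\phi:=\nu\cdot(u-u(y))$ satisfies
\[
 \phi(y)=0,\qquad \phi\le C_0\omega^2r^2,\qquad|\Delta\phi|\le C\omega^2\qquad\text{in }B_{3r}(y)\subset B_5.
\]
Harnack's inequality with bounded right-hand side, applied to $C_0\omega^2r^2-\phi$, gives $|\phi|\le C\omega^2r^2$ in $B_{5r/2}(y)$. The interior gradient estimate then gives \eqref{eq:growth}.
\end{proof}

\section{Hessian bounds at the endpoint}\label{sec:hessian}

Fix a radial function $\rho\in C_c^\infty(B_1)$ with $\rho\ge0$ and $\int\rho=1$, and write $\rho_r:=r^{-n}\rho(\cdot/r)$. Let $\chi\in C_c^\infty(B_1)$ be the radial function with $D\chi(y)=-y\rho(y)$. Then $r\partial_r\rho_r=r^{-n}(\Delta\chi)(\cdot/r)$. Hence, for any map $u$ with bounded Laplacian $f$ and any fixed point $x$, the averaged Hessian $A(r):=D^2(u*\rho_r)(x)$ satisfies
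\begin{equation}\label{eq:flow}
 r\,e\cdot A'(r)=\int D^2\chi(y)\;e\cdot f(x+ry)\dd y\qquad(e\in\R^m).
\end{equation}

\begin{proposition}\label{prop:hessian}
Assume \M{1}, and assume that either $m=2$ or \eqref{eq:D} holds. Then
\[
 \|u-h_0\|_{C^{1,1}(B_1)}\le C\omega^2.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reduction.}
It suffices to prove, for every $x\in B_1$, that
\begin{equation}\label{eq:A-bound}
 |A(r)-A(1)|\le C\omega^2\qquad(0<r\le1).
\end{equation}
Indeed, radial mollification does not change $h_0$, so $w=u-h_0$ satisfies
\[
 D^2(w*\rho_r)(x)=D^2(w*\rho_1)(x)+A(r)-A(1).
\]
Letting $r\downarrow0$ and using \eqref{eq:lipschitz} gives the proposition.

\medskip\noindent\emph{Step 2: planar targets.}
Let $m=2$. If $f=0$ almost everywhere in $B_s(x)$, then $A$ is constant on $(0,s]$ by \eqref{eq:flow}. Since $A$ is continuous, we need only prove \eqref{eq:A-bound} when $B_r(x)$ contains a point $y$ at which \eqref{eq:reaction} holds and $f(y)\ne0$. Put $\nu:=f(y)/|f(y)|$. For $r\le s\le1$ we have $B_s(x)\subset B_{2s}(y)$, so \eqref{eq:growth} gives
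\[
 |\nu\cdot A(s)|\le C\omega^2,\qquad|\nu\cdot Du|\le C\omega^2s\quad\text{in }B_s(x).
\]
Since $f$ is a normal, it is orthogonal to the range of $Du$ almost everywhere. In the plane this implies $|\nu^\perp\cdot f|\,|Du|=|f|\,|\nu\cdot Du|$. Together with $|f|\le C|Du|^2$, it follows that
\[
 |\nu^\perp\cdot f|\le C|Du|\,|\nu\cdot Du|\le C\omega^3s\quad\text{a.e. in }B_s(x).
\]
By \eqref{eq:flow}, $|\nu^\perp\cdot A'|\le C\omega^3$ on $[r,1]$. This proves \eqref{eq:A-bound}.

\medskip\noindent\emph{Step 3: targets satisfying \eqref{eq:D}.}
Put $\cN_r:=\cN(u(x),\omega r)$. We claim that, for $0<r\le1$,
\begin{equation}\label{eq:duality}
 |\nu\cdot A(r)|\le C\omega^2\quad(\nu\in\cN_r),\qquad
 f(y)\in C\omega^2\cN_r\quad\text{for a.e. }y\in B_r(x).
\end{equation}
The first statement follows from \eqref{eq:growth} at $x$. For the second, let $\nu$ be a unit normal at $u(y)$. By \eqref{eq:support} and by \eqref{eq:growth} at $y$, every $q\in S$ satisfies
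\[
 \nu\cdot(q-u(x))\le\Lambda|q-u(y)|^2+C\omega^2r^2\le C\bigl(|q-u(x)|^2+\omega^2r^2\bigr).
\]
Thus $\nu\in C\cN_r$, and the claim follows from \eqref{eq:reaction}.

Let $j(r)$ be the number of indices $i$ with $\sigma_i(u(x),\omega r)\ge c$. This function is nondecreasing, so $(0,1]$ splits into at most $m+1$ intervals on which it is constant. By continuity of $A$, it suffices to bound $|A(r_2)-A(r_1)|$ when $j(r)=j$ on $[r_1,r_2]$.

Choose a $j$-dimensional disc $Z\subset\cN_{r_1}$ of radius $c$, taking $Z=\{0\}$ if $j=0$. Let $X$ be the linear subspace parallel to $Z$. For $r_1\le r\le r_2$ we have $Z\subset\cN_r$. Applying \eqref{eq:duality} to the two ends of a diameter of $Z$ gives
\[
 |e\cdot A(r)|\le C\omega^2\qquad(e\in X,\ |e|=1).
\]
This settles the case $j=m$.

Let $j<m$, and let $\nu\in\cN_r$ have distance $s$ from the affine hull of $Z$. The cone with base $Z$ and vertex $\nu$ lies in $\cN_r\subset\overline{B_1}$. It contains a $(j+1)$-dimensional disc of radius $s/C$, where $C$ depends only on $c$. Hence $s\le C\sigma_{j+1}(u(x),\omega r)$. Since this also applies to $0\in\cN_r$, we conclude that
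\[
 |e\cdot\nu|\le C\sigma_{j+1}(u(x),\omega r)\qquad(\nu\in\cN_r,\ e\perp X,\ |e|=1).
\]
On $[r_1,r_2]$ we have $\sigma_{j+1}(u(x),\omega r)<c$. For such $e$, therefore, \eqref{eq:flow}, \eqref{eq:duality}, and \eqref{eq:D} give
\[
 |e\cdot(A(r_2)-A(r_1))|\le C\omega^2\int_{r_1}^{r_2}\sigma_{j+1}(u(x),\omega r)\frac{\dd r}r\le C\omega^2.
\]
This proves \eqref{eq:A-bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
Proposition~\ref{prop:hessian} gives the $C^{1,1}$ estimates. By \eqref{eq:regular-set}, they apply after rescaling at every point of $\Reg_0(u)$. The modeled targets satisfy \M{1} by the observation at the end of Section~\ref{sec:geometry}. It remains to verify \eqref{eq:D} for them.

\medskip\noindent\emph{Step 1: reduction to the models.}
Each $p\in S$ is the center of a ball of fixed radius contained in one of finitely many charts with uniform $C^{1,1}$ bounds. Away from $\partial S$ we use the identity chart and the polyhedron $\R^m$. If $(\Psi,P)$ is the chart at $p$, then
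\[
 C^{-1}\cN_S(p,t)\subset D\Psi(p)^\top\cN_P(\Psi(p),t)\subset C\cN_S(p,t).
\]
To check the defining inequalities, use Taylor's formula for $q$ near the base point, and $|q-p|\le C|q-p|^2$ for $q$ away from it. The radii $\sigma_j$ for $S$ and for $P$ are therefore comparable. After decreasing $c$, it suffices to prove \eqref{eq:D} for $P$.

Let $p\in P$, $0<t\le1$, and $\nu\in\cN_P(p,t)$. Let $q$ be the nearest point of $P$ to $p+\nu/2$. Then $\nu':=\nu-2(q-p)$ is a normal at $q$, so $\nu'\cdot(q-p)\ge0$ by convexity. Hence $2|q-p|^2\le\nu\cdot(q-p)\le t^2+|q-p|^2$, and
\begin{equation}\label{eq:true-normal}
 |\nu-\nu'|\le2t,\qquad|\nu'|\le3,\qquad\nu'\cdot(q-p)\le t^2.
\end{equation}
For each model we shall find a fixed number of quantities $\delta_i\ge0$, depending on $p$, and subspaces $X_t$ with two properties. First, $\cN_P(p,t)$ contains a disc of dimension $\dim X_t$ and of radius $c=c(P)>0$. Second,
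\begin{equation}\label{eq:model}
 \dist(\nu,X_t)\le2t+C\sum_{i:\,\delta_i>t^2}\frac t{\sqrt{\delta_i}}\qquad(\nu\in\cN_P(p,t)).
\end{equation}
These properties imply \eqref{eq:D}. Indeed, $\sigma_j(p,t)<c$ forces $j>\dim X_t$. Every $j$-dimensional disc then has a diameter orthogonal to $X_t$, so $\sigma_j(p,t)$ is at most the right side of \eqref{eq:model}. The integral of that expression over $(0,1)$ against $\dd t/t$ is bounded independently of the $\delta_i$.

\medskip\noindent\emph{Step 2: polyhedra.}
Write $P=\bigcap_i\{y:\ell_i\cdot y\le b_i\}$ with finitely many unit vectors $\ell_i$. Put
\[
 \delta_i:=b_i-\ell_i\cdot p,\qquad X_t:=\operatorname{span}\{\ell_i:\delta_i\le t^2\}.
\]
The set $\cN_P(p,t)$ contains $0$ and every $\ell_i$ with $\delta_i\le t^2$. There are only finitely many such families, which gives the first property. By Carath\'eodory's theorem, $\nu'=\sum\mu_i\ell_i$ with $\mu_i\ge0$, where the sum runs over linearly independent constraints active at $q$. By \eqref{eq:true-normal}, $\sum\mu_i\delta_i=\nu'\cdot(q-p)\le t^2$. Thus $\mu_i\le t^2/\delta_i\le t/\sqrt{\delta_i}$ whenever $\delta_i>t^2$, which gives \eqref{eq:model}.

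\medskip\noindent\emph{Step 3: the semidefinite cone.}
We use the trace inner product and may assume $p=\operatorname{diag}(\delta_i)$. Let $X_t$ consist of the symmetric matrices whose $i$th row vanishes whenever $\delta_i>t^2$. The set $\cN_P(p,t)$ contains $-Y$ for every $Y\in X_t$ with $Y\ge0$ and $\operatorname{tr}Y\le1$. This gives the first property. The normal $\nu'$ has the form $-Y$ with $Y\ge0$ and $Y\cdot q=0$, so \eqref{eq:true-normal} yields $\sum_iY_{ii}\delta_i\le t^2$. Hence $|Y_{ik}|\le(Y_{ii}Y_{kk})^{1/2}\le Ct/\sqrt{\delta_i}$ for $\delta_i>t^2$, which gives \eqref{eq:model}.
\end{proof}

\section{Necessity of the midpoint condition}\label{sec:necessity}

We test the estimate on shortest paths, extended to $\R^n$ by the slicing argument used in \cite[Section~6]{Liu}.

\begin{proposition}\label{prop:necessity}
Let $0<\alpha\le1$ and $m\ge2$. If $S$ has short paths and admits $C^{1,\alpha}$ estimates in some dimension $n$, then $S$ satisfies \M{\alpha}.
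\end{proposition}

\begin{proof}
It suffices to consider distinct points $p,q\in S$ with $|p-q|$ small. Since $S$ is closed and has short paths, there is a shortest path $\gamma:[0,\ell]\to S$ from $p$ to $q$, parametrized by arclength, with $\ell$ as small as we wish. For $0<t<\ell$, put
\[
 r:=\tfrac18\min\{t,\ell-t\},\qquad u(x):=\gamma(t+rx_1)\quad(x\in B_8).
\]
This map is a minimizer. Indeed, on almost every chord parallel to $e_1$, a competitor is a path in $S$ with the same endpoints as $u$. It is at least as long as $u$, so by Cauchy--Schwarz it has at least as much energy on that chord.

Here $\omega=C_nr$, so there is a harmonic function $h$ with $|Du-Dh|\le Cr^{1+\alpha}$ in $B_1$. Since $\partial_ju=0$ for $j\ge2$, interior estimates for $\partial_jh$ give
\[
 |\partial_{11}h|=\Bigl|\sum_{j\ge2}\partial_{jj}h\Bigr|\le Cr^{1+\alpha}\quad\text{in }B_{1/2}.
\]
Thus $\gamma$ is $C^1$ in $(0,\ell)$, and $|\gamma'(t')-\gamma'(t)|\le Cr^\alpha$ for $|t'-t|\le r/2$. Summing along geometric sequences that run from $\ell/2$ toward the endpoints, we get $|\gamma'-\gamma'(\ell/2)|\le C\ell^\alpha$ on $(0,\ell)$. For small $\ell$ it follows that $\ell\le2|p-q|$ and
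\[
 \Bigl|\gamma(\ell/2)-\frac{p+q}2\Bigr|\le C\ell^{1+\alpha}\le C|p-q|^{1+\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:geometry}, \ref{prop:holder}, and~\ref{prop:hessian} show that (i) implies (ii). Clearly (ii) implies (iii), and Proposition~\ref{prop:necessity} shows that (iii) implies (i). By \eqref{eq:regular-set}, the estimate applies after rescaling at every point of the open set $\Reg_0(u)$. Finally, the set where the normalized energy of a $W^{1,2}_{\rm loc}$ map does not tend to zero is empty for $n\le2$, and is $\mathcal H^{n-2}$-null for $n\ge3$; see \cite[Chapter~IV]{Giaquinta}.
\end{proof}

\section{Failure of the endpoint in target dimension three}\label{sec:counter}

In the example, the last component of $u$ solves a scalar obstacle problem whose reaction is close to $\mathbf 1_{\{x_2<0\}}$ at every scale. The normal of the target tilts slightly in the second coordinate direction, with the sign of $x_1$. The product of these two effects resonates with $x_1x_2$.

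Until the last step all balls lie in $\R^2$, and ``even'' and ``odd'' for functions of $x$ refer to the variable $x_1$.

Let $\psi$ be Lipschitz on a closed ball $\overline B$, and let $\phi\in W^{1,2}(B)\cap C(\overline B)$ satisfy $\phi\ge\psi$. The \emph{solution with obstacle $\psi$ and boundary values $\phi$} is the minimizer $v$ of $\int_B(\frac12|Dv|^2+v)$ among the functions $v\ge\psi$ in $\phi+W^{1,2}_0(B)$. We use the following standard facts \cite{Rodrigues}. The solution is unique and continuous on $\overline B$. It is nondecreasing in $(\psi,\phi)$ and $1$-Lipschitz in these data for the supremum norm. The distribution $1-\Delta v$ is nonnegative and vanishes on $\{v>\psi\}$. If $\Delta\psi\ge-C$ with $C\ge0$, then the Lewy--Stampacchia inequality gives $1-\Delta v\le1+C$.

Put $H_t(x):=\frac12(x_2-t)_+^2$. We also use Caffarelli's theorem on flat free boundaries \cite{Caffarelli77,Caffarelli98}, together with boundary Schauder estimates; see also \cite[Chapters~4 and~6]{PSU}. It provides $\delta_*,r_*,\beta\in(0,1/2)$ and $C_*<\infty$ with the following property. If
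\begin{equation}\label{eq:flat}
 V\ge0,\qquad\Delta V=\mathbf 1_{\{V>0\}},\qquad|V-H_0|\le\delta_*\qquad\text{in }B_1,
\end{equation}
then in the square $(-r_*,r_*)^2$ the set $\{V>0\}$ is an epigraph $\{x_2>\varphi(x_1)\}$ with $|\varphi|\le r_*/2$. The $C^{1,\beta}$ norm of $\varphi$ and the $C^{2,\beta}$ norm of $V$ on this epigraph are at most $C_*$.

Suppose that $V$ is also even, and put $t(V):=\varphi(0)$. Then $\varphi'(0)=0$. Since $DV=0$ on the graph, the one-sided Hessian of $V$ at $t(V)e_2$ is $e_2\otimes e_2$. Taylor's formula gives, with an absolute constant,
\begin{equation}\label{eq:expansion}
 |V(x)-H_{t(V)}(x)|\le C_1|x-t(V)e_2|^{2+\beta}\qquad(x\in B_1).
\end{equation}
This inequality characterizes $t(V)$ in $[-r_*/2,r_*/2]$, because it forces $t(V)e_2$ to be a free boundary point. It also passes to uniform limits. Hence $t(V)$ depends continuously on $V$ in the supremum norm.

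\begin{proposition}\label{prop:shooting}
For every $\delta>0$ there is $\varepsilon>0$ with the following property. Let $R>0$, and let $\psi$ be even and Lipschitz on $\overline{B_R}$, with $|\psi(x)|\le\varepsilon|x|^2$. Let $v^\xi$ be the solution in $B_R$ with obstacle $\psi$ and boundary values $\psi+H_\xi$. Then, for some $\xi\in[-R,R]$,
\begin{equation}\label{eq:all-scales}
 |v^\xi(x)-H_0(x)|\le\delta|x|^2\qquad(x\in B_R).
\end{equation}
\end{proposition}

\begin{proof}
By scaling we may take $R=1$. Let $0<\tau\le\min\{\delta_*/4,r_*/2\}$. Note that $|H_t-H_0|\le2\tau$ in $B_1$ and $t(H_t)=t$ for $|t|\le\tau$. By continuity and compactness, there is $\kappa\in(0,\tau]$ such that
\begin{equation}\label{eq:position}
 |t(V)-t|\le\tau/2
\end{equation}
whenever $|t|\le\tau$ and $V$ is an even solution of \eqref{eq:flat} with $|V-H_t|\le2\kappa$. Choose $\theta\in(0,1/2]$ with $8C_1\theta^\beta\le\kappa/2$, and put $\varepsilon:=\theta^2\kappa/2$.

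The function $v_k^\xi(x):=\theta^{-2k}v^\xi(\theta^kx)$ is a solution in $B_1$ whose obstacle is bounded by $\varepsilon$ in absolute value. Let $V_k^\xi$ be the solution with obstacle $0$ and boundary values $(v_k^\xi)_+$. It is even, depends continuously on $\xi$, and satisfies $|V_k^\xi-v_k^\xi|\le\varepsilon$.

We construct nested compact intervals $I_k$ and continuous surjections $t_k:I_k\to[-\tau,\tau]$ such that
\begin{equation}\label{eq:induction}
 |v_k^\xi-H_{t_k(\xi)}|\le\kappa\quad\text{in }B_1\qquad(\xi\in I_k).
\end{equation}
Since $|v^\xi-H_\xi|\le\varepsilon$, we may start with $I_0=[-\tau,\tau]$ and $t_0(\xi)=\xi$.

Given $I_k$ and $t_k$, the functions $V_k^\xi$ with $\xi\in I_k$ satisfy \eqref{eq:flat}. By \eqref{eq:position}, the continuous function $s_k(\xi):=t(V_k^\xi)$ is within $\tau/2$ of $t_k(\xi)$, so its range contains $[-\tau/2,\tau/2]$. Choose a compact interval $I_{k+1}\subset I_k$ with $s_k(I_{k+1})=[-\theta\tau,\theta\tau]$, and put $t_{k+1}:=s_k/\theta$. For $\xi\in I_{k+1}$, \eqref{eq:expansion} gives
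\begin{equation}\label{eq:improved}
 |v_k^\xi(x)-H_{s_k(\xi)}(x)|\le C_1(|x|+\theta)^{2+\beta}+\varepsilon\qquad(x\in B_1).
\end{equation}
On $B_\theta$ the right side is at most $\kappa\theta^2$. This is \eqref{eq:induction} for $k+1$.

Take $\xi\in\bigcap_kI_k$ and let $\theta\le|x|\le1$. From \eqref{eq:induction}, and from \eqref{eq:improved} with $|s_k(\xi)|\le\tau|x|$, we obtain
\[
 |v_k^\xi(x)-H_0(x)|\le\min\bigl\{3\tau,\ (8C_1|x|^\beta+3\tau)|x|^2\bigr\}\le C\tau^{\beta/4}|x|^2.
\]
Here the first bound is used for $|x|\ge\tau^{1/4}$ and the second otherwise, so $C$ is absolute. As $k$ is arbitrary, \eqref{eq:all-scales} follows if $\tau$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\rho$ and $\chi$ be the functions of Section~\ref{sec:hessian} in dimension two.

\medskip\noindent\emph{Step 1: the boundary graph.}
Let $a:\R\to[-1,1]$ be the odd continuous function with
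\[
 a(s)=\frac1{\log(1/s)}\quad(0<s\le e^{-1}),\qquad a(s)=1\quad(s\ge e^{-1}).
\]
For $p\in\R^2$ define
\[
 G(p):=\max_{s\in\R}\bigl\{a(s)p_2-(p_1-s)^2\bigr\}.
\]
Then $G(-p)=G(p)$, and $G+p_1^2$ is convex, being a supremum of affine functions. Every maximizer $s$ satisfies
\begin{equation}\label{eq:maximizer}
 (p_1-s)^2\le|p_2|\,|a(s)-a(p_1)|\le2|p_2|,\qquad a(p_1)p_2\le G(p)\le a(s)p_2.
\end{equation}
Where $G$ is differentiable, $DG(p)=(2(s-p_1),a(s))$. For small $|p|$ we have $|s|\le3|p|^{1/2}$, and hence $|DG(p)|\le Ca(|p|)$ and $|G(p)|\le Ca(|p|)|p_2|$.

For $p\in\R^{m-1}$ put
\[
 g(p):=-\tfrac12p_1^2+\int_{\R^2}G\bigl((p_1,p_2)+|p|^4y\bigr)\rho(y)\dd y.
\]
Then $g(-p)=g(p)$, and $g$ is smooth away from the origin. It is locally semiconvex, because the composition of a locally Lipschitz semiconvex function with a smooth map is locally semiconvex, here uniformly in $|y|\le1$. Near the origin,
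\begin{equation}\label{eq:g-bounds}
 |Dg(p)|\le Ca(|p|),\qquad|g(p)+\tfrac12p_1^2|\le Ca(|p|)|p_2|+C|p|^4.
\end{equation}
In particular $g\in C^1$. We identify $\R^2$ with $\R^2\times\{0\}\subset\R^{m-1}$. By symmetry in the remaining variables, $Dg(p)\in\R^2$ for $p\in\R^2$.

We shall need the following limit. If $y_1\ne0$ and $p(r)=(ry_1,0)+O(r^2)$ in $\R^2$, then
\begin{equation}\label{eq:tilt}
 \frac{\partial_2g(p(r))}{a(r)}\longrightarrow\sgn y_1\qquad(r\downarrow0).
\end{equation}
Indeed, up to an error $O(r^3)$, the number $\partial_2g(p(r))$ is an average of $\partial_2G$ over points of the form $(ry_1,0)+O(r^2)$. At these points \eqref{eq:maximizer} gives first $s=O(r)$ and then $(ry_1-s)^2=o(r^2)$, uniformly. Thus $a(s)/a(r)\to\sgn y_1$.

\medskip\noindent\emph{Step 2: a solution of the Euler system.}
Put
\[
 k(y):=-|y_1|\,\partial_2\rho(y),\qquad c_0:=\int_\R|y_1|\rho(y_1,0)\dd y_1>0.
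\]
Then $\int_{\{y_2<0\}}k=-c_0$, and $\Delta k$ is a finite measure with compact support in $B_1$. Fix $\delta\in(0,1)$ with $\delta|\Delta k|(B_1)\le c_0/2$, and take $\varepsilon$ from Proposition~\ref{prop:shooting}. We shall choose $\mu\in(0,1)$ small, and then $R\in(0,1/10)$ small. The constants below depend on neither.

Let $\cF$ be the set of odd maps $F\in L^\infty(B_R;\R^2)$ with $|F|\le\mu$. It is convex, and it is compact and metrizable in the weak-* topology. Let $N_F$ be the Newton potential of $F$, so that $\Delta N_F=F$, and put
\[
 U_F(x):=(x_1,0)+N_F(x)-DN_F(0)x.
\]
Both $N_F$ and $U_F$ are odd. The log-Lipschitz estimate for $DN_F$ gives
\begin{equation}\label{eq:U}
 |U_F(x)-(x_1,0)|\le C\mu|x|^2\log\frac1{|x|},\qquad|DU_F|\le2,\qquad|U_F(x)|\le2|x|.
\end{equation}
The function $\psi_F:=g(U_F)+\frac12x_1^2$ is even and $C^1$. By \eqref{eq:g-bounds} and \eqref{eq:U},
\[
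 |\psi_F(x)|\le C(\mu+R^2)|x|^2\le\varepsilon|x|^2
\]
for small $\mu$ and $R$; the logarithm in \eqref{eq:U} is canceled by the factor $a(2|x|)$. We now fix $\mu$. Mollifying $g$ and using its semiconvexity, we also have
\[
 \Delta\psi_F\ge-C|DU_F|^2-C|F|\ge-C\quad\text{in }\mathcal D'(B_R).
\]

For $|\xi|\le R$, let $v_{F,\xi}$ be the solution with obstacle $\psi_F$ and boundary values $\psi_F+H_\xi$. The reaction $\eta_{F,\xi}:=1-\Delta v_{F,\xi}$ is even, and $0\le\eta_{F,\xi}\le C$. Therefore
\[
 T(F,\xi):=\eta_{F,\xi}\,Dg(U_F)
\]
is odd and bounded by $Ca(2R)$. It belongs to $\cF$ if $R$ is small. The map $T$ is continuous. Indeed, if $(F_j,\xi_j)\to(F,\xi)$, then $U_{F_j}\to U_F$ in $C^1(\overline{B_R})$, so the solutions converge uniformly and their reactions converge weak-*.

Let $\Xi(F)$ be the set of $\xi\in[-R,R]$ for which $v_{F,\xi}$ satisfies \eqref{eq:all-scales}. It is nonempty by Proposition~\ref{prop:shooting}. It is an interval because $v_{F,\xi}$ is monotone in $\xi$, and the graph of $\Xi$ is closed. By the Kakutani--Fan--Glicksberg theorem \cite{Glicksberg}, a set-valued self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point if its graph is closed and its values are nonempty and convex. Apply this to
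\[
 (F,\xi)\longmapsto\{T(F,\xi)\}\times\Xi(F)\quad\text{on }\cF\times[-R,R].
\]
Let $U$, $v$, $\eta$ correspond to a fixed point, and define
\[
 u:=\bigl(U,\ v-\tfrac12x_1^2\bigr):\overline{B_R}\to\R^{m-1}\times\R.
\]
This map is continuous, belongs to $W^{1,2}$, and satisfies $|u(x)|\le3|x|$ and
\begin{equation}\label{eq:system}
 u_m\ge g(U),\qquad\Delta u=\eta\,(Dg(U),-1),\qquad0\le\eta\le C\mathbf 1_{\{u_m=g(U)\}}.
\end{equation}

\medskip\noindent\emph{Step 3: the Hessian is unbounded.}
Suppose that $u$ is $C^{1,1}$ near the origin. Then $U(x)=(x_1,0)+O(|x|^2)$, and $A(r):=\partial_{12}(u_2*\rho_r)(0)$ stays bounded as $r\downarrow0$. Since $\partial_{12}\chi=-y_1\partial_2\rho$, equations \eqref{eq:flow} and \eqref{eq:system} give
\[
 \frac{rA'(r)}{a(r)}=-\int y_1\,\partial_2\rho(y)\,\eta(ry)\,\frac{\partial_2g(U(ry))}{a(r)}\dd y
 =\int k(y)\eta(ry)\dd y+o(1).
\]
The last equality follows from \eqref{eq:tilt}, the bounds in \eqref{eq:g-bounds} and \eqref{eq:system}, and dominated convergence.

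Put $w_r(y):=r^{-2}v(ry)-H_0(y)$. Then $\eta(ry)=\mathbf 1_{\{y_2<0\}}-\Delta w_r(y)$, and $|w_r|\le\delta$ in $B_1$ by \eqref{eq:all-scales}. Consequently
\[
 \int k(y)\eta(ry)\dd y\le-c_0+\delta|\Delta k|(B_1)\le-\frac{c_0}2.
\]
For small $r$ we obtain
\[
 A'(r)\le-\frac{c_0}{4r\log(1/r)}.
\]
The right side is not integrable at $0$. Thus $A(r)\to+\infty$ as $r\downarrow0$, a contradiction.

\medskip\noindent\emph{Step 4: the obstacle and minimality.}
Let $0\le\zeta\le1$ be a smooth cutoff on $\R^{m-1}$ which equals $1$ near the origin and has sufficiently small support. Put
\[
 K:=\Bigl\{(p,z):|p|\le1,\ \ -1-\sqrt{1-|p|^2}\le z\le\zeta g+(1-\zeta)\bigl(\sqrt{1-|p|^2}-1\bigr)\Bigr\}.
\]
This is a unit ball modified near its top point. Its boundary is $C^1$, and it is smooth except at the origin. Near the origin, $S=\R^m\setminus\operatorname{int}K$ is the epigraph of $g$, and the map $(p,z)\mapsto(p,z+C|p|^2)$ turns it into the epigraph of a convex function. By the observation at the end of Section~\ref{sec:geometry}, $S$ satisfies \M{1}.

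Regard $u$ as a map on $B=B_R\subset\R^n$ which depends only on $(x_1,x_2)$. For small $R$, \eqref{eq:system} shows that $u$ takes values in $S$ and that $\Delta u$ is almost everywhere a normal at $u$, of length at most $C$. Let $\widetilde u\in u+W^{1,2}_0(B;\R^m)$ take values in $S$. By \eqref{eq:support} and Poincar\'e's inequality,
\begin{align*}
 \int_B|D\widetilde u|^2-\int_B|Du|^2
 &=\int_B|D(\widetilde u-u)|^2-2\int_B\Delta u\cdot(\widetilde u-u)\\
 &\ge(1-CR^2)\int_B|D(\widetilde u-u)|^2.
\end{align*}
If $R$ was chosen small enough, $u$ is therefore the unique minimizer with its boundary values. By Step~3 it is not $C^{1,1}$ in any neighborhood of the origin.
\end{proof}

\end{document}
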